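\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gr}{G_{p,q}(\mathbb{C})}
\newcommand{\stt}{\mathbin{\tilde{*}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\otr}{{\otimes r}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bA}{\mathbf{A}}
\renewcommand{\phi}{\varphi}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newenvironment{proof}{\par\noindent{\bf Proof:} }{\hspace*{\fill}$\square$\par\medskip}

\begin{document}

\title{The Star Product on Complex Grassmann Manifolds by Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Schirmer's formula for the star product that phase
space reduction induces on the complex Grassmann manifolds. The product is the
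Wick product followed by a projection along an ideal. We write this projection
in closed form, as the exponential of a differential operator with constant
coefficients on $Gl(p,\CC)$. It obeys an integration by parts rule, which is
verified by differentiating one exponential. This rule shows that the
projection is well defined, and it also evaluates the projection on Wick
products.
\end{abstract}

\section{Introduction}

A star product in the sense of Bayen, Flato, Fronsdal, Lichnerowicz and
Sternheimer \cite{BFFLS} is an associative formal deformation of the pointwise
product of functions in the direction of the Poisson bracket. Every symplectic
manifold carries one \cite{DWL,Fed}, but the general constructions are
recursive and seldom lead to closed formulas.

M.~Bordemann {\it et al.}\ \cite{BBEW} found such a formula for the projective
space by reducing the Wick product of flat space. J.~Schirmer \cite{Sch}
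extended it to all Grassmann manifolds $\Gr$ by a projection method, the idea
of which he attributes to Bordemann. The method was developed by
P.~Gl\"o\ss ner \cite{Glo} for a single constraint, and by M.~Bordemann,
H.-C.~Herbig and S.~Waldmann \cite{BHW} for proper group actions. The latter
work obtains a deformed restriction map from the Koszul complex, and in a given
example this map still has to be evaluated. Other expansions come from matrix
algebras (B.~P.~Dolan and O.~Jahn \cite{DJ}, for $2$-planes), from the
Shapovalov pairing (A.~Alekseev and A.~Lachowska \cite{AL}) and from recurrence
relations (T.~Okuda and A.~Sako \cite{OS}, for $2$-planes in $\CC^4$).

Our purpose is a simpler proof of Schirmer's theorem, including the existence
and uniqueness of the projection $P$. His proof has three substantial steps.
Uniqueness of $P$ is shown by a double induction over transversal derivatives
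of all orders. The values of $P$ are found with suitably chosen homotopies. The
coefficients are determined from Frobenius' character formula and two dimension
formulas. We replace the first two steps by one identity, Lemma~\ref{ibp}, for
an explicit functional. For the third we use only Young symmetrizers.

The setting and the easy half of Lemma~\ref{dec} are taken from \cite{Sch}. The
recursion (\ref{rec}) and the expansion (\ref{cyc}) have counterparts there,
and the Taylor coefficients of our functional occur there as auxiliary
expressions inside the uniqueness induction. What is new, to our knowledge, is
to sum these coefficients, to take the sum as the starting point, and to derive
both uniqueness and the recursion from it. Lemma~\ref{ibp} is a formal analogue
of the Stein--Haff identity for Wishart matrices \cite{Haf}. Lemma~\ref{cont}
is a classical result of Jucys \cite{Juc} and Murphy \cite{Mur}, whose proof we
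include for completeness.

In the next section we construct the projection. The third section illustrates
the computation on the projective space and is not needed later. The fourth
section treats general Grassmann manifolds, and the last one determines the
coefficients and states the theorem as Proposition~\ref{main}. Repeated upper
and lower indices are summed.

\section{The splitting of the invariant functions}

Let $M$ be the set of complex $(p+q)\times p$ matrices $z=(z^A_i)$ of rank $p$,
and let $\pi:M\to\Gr=M/Gl(p,\CC)$ be the quotient map. Fix $\mu>0$ and put
\[
 x=z^\dagger z,\qquad Z=\{z\in M\mid x=\mu\},\qquad
 \bar\rho:M\to Z,\quad \bar\rho(z)=\sqrt\mu\,z\,x^{-1/2}.
\]
We write $\iota:Z\to M$ for the inclusion. Then $\Gr=Z/U(p)$ is the reduced
phase space of $(M,\frac{\rm i}{2}\tr dz\wedge dz^\dagger)$. Its Poisson
bracket is determined by $\pi^*\{f,g\}=\{\pi^*f,\pi^*g\}$ on $Z$. By a star
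product we mean an associative $\CC[[\lambda]]$-bilinear product on
$C^\infty(\Gr)[[\lambda]]$ with unit $1$, which is bidifferential in each order
and satisfies $\overline{f*g}=\bar g*\bar f$ and
\begin{equation}\label{limit}
 f*g=fg+O(\lambda),\qquad
 f*g-g*f=\frac{{\rm i}\lambda}{2}\{f,g\}+O(\lambda^2).
\end{equation}

Let $\partial^i_A=\partial/\partial z^A_i$, and let $\bar\partial^A_i$ be its
complex conjugate. For $\bA=(A_1,\dots,A_r)$ we denote by $\partial_\bA F$ the
tensor in $(\CC^p)^\otr$ with components
$\partial^{i_1}_{A_1}\cdots\partial^{i_r}_{A_r}F$, and we define
$\bar\partial^\bA F$ likewise. With $\langle\cdot,\cdot\rangle$ the contraction
of the indices $i_1,\dots,i_r$, the Wick product on $M$ is
\begin{equation}\label{wick}
 F\stt G=\sum_{r=0}^\infty\frac{\lambda^r}{r!}\,
 \big\langle\partial_\bA F,\bar\partial^\bA G\big\rangle .
\end{equation}
It is associative and $U(p)$-invariant, and it satisfies (\ref{limit}) on $M$.
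For the entries of $x$ it gives
\begin{equation}\label{Fx}
 F\stt x^i_j=x^i_jF+\lambda\,z^A_j\,\partial^i_AF,\qquad
 x^i_j\stt F=x^i_jF+\lambda\,(z^\dagger)^i_A\,\bar\partial^A_jF .
\end{equation}

Let $\cA\subset C^\infty(M)[[\lambda]]$ be the $\stt$-subalgebra of
{\em invariant} functions, that is, of those invariant under $U(p)$. Let
$\cH=\pi^*C^\infty(\Gr)[[\lambda]]\subset\cA$ be the subspace of
{\em homogeneous} functions. Finally put
\[
 \cJ=\big\{\tr\big(K\stt(x-\mu)\big)\ \big|\
 K(zU)=U^{-1}K(z)U\ \mbox{ for all }U\in U(p)\big\}\subset\cA,
\]
where $K$ is a $p\times p$ matrix over $C^\infty(M)[[\lambda]]$. The difference
of the two vector fields in (\ref{Fx}) is a complexified generator of the
$U(p)$-action. So invariant functions commute with all $x^i_j$, and $\cJ$ is a
two-sided ideal of $\cA$.

We now define the functional on which the proof rests. Let $y$ be the variable
in $Gl(p,\CC)$, and let $D$ be the matrix of holomorphic derivatives
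$D^i_j=\partial/\partial y^j_i$. Put $\nu=\lambda/\mu$. For a smooth function
$\phi(y)$ set
\begin{equation}\label{E}
 E[\phi]:=\exp\bigg(\sum_{k\ge2}\frac{(-\nu)^{k-1}}{k}\,\tr D^k\bigg)
 \phi\,\bigg|_{y=1}\ \in\ \CC[[\lambda]].
\end{equation}
Each power of $\lambda$ involves only finitely many derivatives. We extend $E$
linearly over $\CC[[\lambda]]$ to formal series, and entrywise to matrices.
Clearly $E[1]=1$ and $E[\phi]=\phi(1)+O(\lambda)$. Since only holomorphic
derivatives occur,
\begin{equation}\label{anti}
 E[\psi\phi]=\psi(1)\,E[\phi]\qquad\mbox{for antiholomorphic }\psi .
\end{equation}

\begin{lemma}[Integration by parts]\label{ibp}
For every $\phi$ we have $E[(\phi+\nu D\phi)\,y]=E[\phi]\cdot1$. In components,
\begin{equation}\label{stein}
 E\big[\,y^i_j\,\phi+\nu\,y^l_jD^i_l\phi\,\big]=\delta^i_j\,E[\phi].
\end{equation}
\end{lemma}

\begin{proof}
By linearity we may assume that $\phi$ does not depend on $\lambda$. In each
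order of $\lambda$, the difference of the two sides of (\ref{stein}) has the
form $(Q(D)\phi)(1)$ with a polynomial $Q$ independent of $\phi$. For a matrix
$a$ the function $\phi_a(y)=e^{\tr ay}$ satisfies $D\phi_a=a\phi_a$, so
$(Q(D)\phi_a)(1)=Q(a)e^{\tr a}$. To show $Q=0$ it therefore suffices to treat
the functions $\phi_a$. For these
\begin{equation}\label{laplace}
 E[\phi_a]=\exp\bigg(\sum_{k\ge1}\frac{(-\nu)^{k-1}}{k}\,\tr a^k\bigg).
\end{equation}
Differentiation with respect to $a$ gives
$E[\phi_a\,y]=(1+\nu a)^{-1}E[\phi_a]$. Multiplying by $1+\nu a$ from the left
proves the claim.
\end{proof}

For a function $F$ on $M$ and $\zeta\in Z$ we write $F_\zeta(y):=F(\zeta y)$.

\begin{lemma}\label{dec}
We have $\cA=\cH\oplus\cJ$. The projection $P$ onto $\cH$ along $\cJ$ is given
by
\begin{equation}\label{P}
 (PF)(\zeta)=E[F_\zeta],\qquad \zeta\in Z .
\end{equation}
\end{lemma}

\begin{proof}
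We have $x(\zeta y)=\mu\,y^\dagger y$, and by the chain rule
$(z^A_j\partial^i_AF)_\zeta=y^l_jD^i_lF_\zeta$. So (\ref{Fx}) gives, for every
$F\in C^\infty(M)[[\lambda]]$,
\[
 \big(F\stt(x-\mu)\big)_\zeta
 =\mu\,\big(y^\dagger y\,F_\zeta+\nu\,(DF_\zeta)\,y-F_\zeta\big).
\]
Under $E$ the factor $y^\dagger$ may be omitted by (\ref{anti}), and the result
vanishes by Lemma~\ref{ibp}. Thus $E[F_\zeta]=0$ for $F\in\cJ$. For $F\in\cH$
the function $F_\zeta$ is constant, so $E[F_\zeta]=F(\zeta)$. A homogeneous
function is determined by its values on $Z$. Hence $\cH\cap\cJ=0$, and
(\ref{P}) holds on $\cH\oplus\cJ$.

It remains to see that $\cH+\cJ=\cA$. Let $F\in\cA$. Then $F\circ\bar\rho$ is
homogeneous and agrees with $F$ on $Z$. The map $(\bar\rho,x)$ identifies $M$
with the product of $Z$ and the convex cone of positive definite matrices. By
Hadamard's lemma in the variable $x$,
\[
 F-F\circ\bar\rho=\tr\big(K\,(x-\mu)\big)
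\]
with a smooth matrix $K$. Replacing $K(z)$ by the average of $UK(zU)U^{-1}$
over $U(p)$ makes $K$ equivariant. The right hand side then differs from
$\tr(K\stt(x-\mu))\in\cJ$ by an element of $\lambda\cA$. So
$\cA=\cH+\cJ+\lambda\cA$. Iteration yields $H_n\in\cH$ and equivariant $K_n$
with
$F=\sum_n\lambda^nH_n+\tr\big((\sum_n\lambda^nK_n)\stt(x-\mu)\big)$.
\end{proof}

\begin{corollary}\label{assoc}
The formula $\pi^*(f*g):=P(\pi^*f\stt\pi^*g)$ defines an associative product on
$C^\infty(\Gr)[[\lambda]]$ which has unit $1$ and satisfies (\ref{limit}). The
map $(\pi^*)^{-1}\circ P$ is an algebra epimorphism from $\cA$ onto this
algebra.
\end{corollary}

\begin{proof}
The product is that of the quotient algebra $\cA/\cJ\cong\cH$. For
$F,G\in\cH$ we have $P(FG)=FG$, and on $Z$ the map $P$ is the identity up to
$O(\lambda)$ by (\ref{P}). Hence $P(F\stt G)=F\stt G+O(\lambda^2)$ on $Z$,
which gives (\ref{limit}).
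\end{proof}

\section{The example of the projective space}

From now on we use the abbreviations
\[
 c:=\mu\lambda^{-1}+p,\qquad [c]_r:=c(c+1)\cdots(c+r-1),\qquad [c]_0:=1 .
\]
Let $p=1$. For homogeneous $F$ and $G$, the substitution
$\zeta\mapsto\zeta y$ multiplies the $r$-th term of (\ref{wick}) by
$y^{-r}\bar y^{-r}$. By (\ref{P}) and (\ref{anti}), the projection therefore
multiplies its value on $Z$ by $E[y^{-r}]$. Lemma~\ref{ibp} with $\phi=y^{-r}$
reads $E[y^{1-r}]=(1+r\nu)E[y^{-r}]$. Thus $\lambda^rE[y^{-r}]=\mu^r/[c]_r$,
and on $Z$
\[
 P(F\stt G)=\sum_{r=0}^\infty\frac{\mu^r}{r!\,[c]_r}\,
 \big\langle\partial_\bA F,\bar\partial^\bA G\big\rangle .
\]
This is the product of \cite{BBEW} on $\CC P^q$.

\section{The reduced product on Grassmann manifolds}

For general $p$ the power $y^{-r}$ becomes a tensor power. Let $\rho$ be the
representation of the symmetric group $S_r$ on $(\CC^p)^\otr$ by permutation of
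the factors, and let $\tau_{sr}$ be the transposition of $s$ and $r$. With the
usual inclusions $S_1\subset S_2\subset\cdots$ we put
\[
 X_r:=\sum_{s<r}\tau_{sr},\qquad
 \Omega_r:=(c+X_1)(c+X_2)\cdots(c+X_r),\qquad\Omega_0:=1 .
\]
The $X_r$ are the Jucys--Murphy elements. Since $\nu c=1+\nu p$, the element
$\nu^r\Omega_r=1+O(\lambda)$ is invertible in $\CC[S_r][[\lambda]]$.

\begin{lemma}\label{mom}
$E\big[(y^{-1})^\otr\big]=\rho(\nu^r\Omega_r)^{-1}$.
\end{lemma}

\begin{proof}
Write $v=y^{-1}$ and $L_r=E[v^\otr]$. From $D^i_lv^a_b=-v^a_lv^i_b$ we get
$y^l_jD^i_l\,v^a_b=-\delta^a_j\,v^i_b$. In (\ref{stein}) take
\[
 \phi=v^{a_1}_{b_1}\cdots v^{a_{r-1}}_{b_{r-1}}\,v^j_{b_r},\qquad i=a_r,
\]
and sum over $j$. The right hand side gives $L_r$, and the term $y^i_j\phi$
gives $L_{r-1}\otimes1$. The derivative of the last factor of $\phi$
contributes $-\nu pL_r$, because $\delta^j_j=p$. The derivative of the $s$-th
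factor, $s<r$, exchanges $a_s$ and $a_r$ and contributes
$-\nu\rho(\tau_{sr})L_r$. Altogether
\begin{equation}\label{rec}
 L_{r-1}\otimes1=\big(1+\nu p+\nu\rho(X_r)\big)L_r=\nu\,\rho(c+X_r)\,L_r .
\end{equation}
Since $L_0=1$, induction gives $\rho(\nu^r\Omega_r)L_r=1$.
\end{proof}

\begin{corollary}\label{wg}
For homogeneous $F$ and $G$ we have on $Z$
\begin{equation}\label{omegaformula}
 P(F\stt G)=\sum_{r=0}^\infty\frac{\mu^r}{r!}\,
 \big\langle\rho(\Omega_r)^{-1}\partial_\bA F,\ \bar\partial^\bA G\big\rangle .
\end{equation}
\end{corollary}

\begin{proof}
Differentiating $F(zy)=F(z)$ and $G(zy)=G(z)$ gives
\[
 (\partial_\bA F)(\zeta y)=(y^{-1})^\otr\,\partial_\bA F(\zeta),\qquad
 (\bar\partial^\bA G)(\zeta y)=(\bar y^{-1})^\otr\,\bar\partial^\bA G(\zeta).
\]
Insert this in (\ref{wick}) and apply (\ref{P}). The factor
$(\bar y^{-1})^\otr$ drops out by (\ref{anti}), and Lemma~\ref{mom} evaluates
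the other one.
\end{proof}

\noindent{\bf Remark:} The right hand side of (\ref{laplace}) is
$\det(1+\nu a)^{1/\nu}$. For $\nu=-1/N$ this is the Laplace transform of a
complex Wishart matrix with mean $1$ and $N$ degrees of freedom. So $P$ may be
pictured as a Wishart average along the fibres of $\pi$, with
$N=-\mu/\lambda$. In this picture Lemma~\ref{mom} corresponds to the inverse
moments computed by Graczyk, Letac and Massam \cite{GLM}; see \cite{CDO} for
their relation to the Jucys--Murphy elements. Our proofs do not use this
analogy.

\section{The coefficients of the symmetry classes}

It remains to diagonalize $\Omega_r$. A permutation in $S_r$ either fixes $r$,
or it is uniquely of the form $\sigma\tau_{sr}$ with $\sigma\in S_{r-1}$ and
$s<r$. In the first case $r$ forms a new cycle, and in the second it is
inserted into a cycle of $\sigma$. By induction
\begin{equation}\label{cyc}
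 \Omega_r=\sum_{\sigma\in S_r}c^{\,{\rm cyc}(\sigma)}\,\sigma ,
\end{equation}
where ${\rm cyc}(\sigma)$ is the number of cycles. In particular $\Omega_r$ is
central.

We recall how frames label the representations of $S_r$ \cite[Lecture 4]{FH}.
Let $[m]$ be a frame with rows of lengths $m_1\ge m_2\ge\cdots$ and $|m|=r$
boxes, numbered $1,\dots,r$ row by row. Let $R$ be the sum of the permutations
preserving each row, and let $C$ be the signed sum of those preserving each
column. The modules $\CC[S_r]RC$ are irreducible, and every irreducible module
occurs for exactly one frame. Let $e_{[m]}$ be the unit of the corresponding
simple component $\CC[S_r]RC\,\CC[S_r]$ of the group algebra, so that
$\sum_{|m|=r}e_{[m]}=1$. The characters of $S_r$ are real, so $\rho(e_{[m]})$
is a real symmetric projector. It vanishes if $[m]$ has more than $p$ rows,
since then $\rho(C)=0$.

\begin{lemma}\label{cont}
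We have $\Omega_r\,e_{[m]}=t_{[m]}(c)\,e_{[m]}$, where
\[
 t_{[m]}(c):=\prod_{(i,j)\in[m]}(c+j-i)=[c]_{m_1}[c-1]_{m_2}[c-2]_{m_3}\cdots
\]
and $(i,j)$ denotes the box in row $i$ and column $j$.
\end{lemma}

\begin{proof}
As $\Omega_r$ is central, it suffices to show $R\,\Omega_rC=t_{[m]}RC$. We use
induction on $r$, the case $r=0$ being trivial. Remove the box $(i,j)$ that
contains $r$, and call the resulting data $[m']$, $R'$, $C'$. Since $X_r$
commutes with $S_{r-1}$, the induction hypothesis gives
$R'\Omega_rC'=t_{[m']}R'(c+X_r)C'$. Now $R\in\CC[S_r]R'$ and
$C\in C'\,\CC[S_r]$, so
\[
 R\,\Omega_r\,C=t_{[m']}\,R\,(c+X_r)\,C .
\]
For the $j-1$ entries $s<r$ in the row of $r$ we have $R\tau_{sr}C=RC$. For the
$i-1$ entries $s<r$ in its column we have $R\tau_{sr}C=-RC$. Any other $s$ lies
in an earlier row, which meets the column of $r$ in an entry $u\ne s$. Then
\[
 R\tau_{sr}C=R\tau_{su}\tau_{sr}C=R\tau_{sr}\tau_{ur}C=-R\tau_{sr}C ,
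\]
so this term vanishes. Hence $R(c+X_r)C=(c+j-i)RC$.
\end{proof}

We arrive at the theorem of \cite{Sch}.

\begin{proposition}\label{main}
The product of Corollary~\ref{assoc} is a star product on $\Gr$. For all
$f,g\in C^\infty(\Gr)[[\lambda]]$ it is given by
\begin{align}
 \pi^*(f*g)&=P(\pi^*f\stt\pi^*g)\nonumber\\
 &=\sum_{r=0}^\infty\frac{\mu^r}{r!}
   \sum_{\substack{|m|=r\\ m_{p+1}=0}}\frac{1}{t_{[m]}(c)}\;
   \bar\rho^*\iota^*\big\langle\rho(e_{[m]})\,\partial_\bA\pi^*f,\
   \rho(e_{[m]})\,\bar\partial^\bA\pi^*g\big\rangle ,\label{final}
\end{align}
where $c=\mu\lambda^{-1}+p$ and
$t_{[m]}(c)=[c]_{m_1}[c-1]_{m_2}\cdots[c-p+1]_{m_p}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{cont} we have
$\rho(\Omega_r)^{-1}=\sum t_{[m]}(c)^{-1}\rho(e_{[m]})$, the sum running over
the frames with $r$ boxes and at most $p$ rows. We insert this in
(\ref{omegaformula}) and use that $\rho(e_{[m]})$ is a symmetric projector.
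Since $\bar\rho^*\iota^*$ fixes homogeneous functions, this proves
(\ref{final}).

Each $\mu^r/t_{[m]}(c)$ is a real power series divisible by $\lambda^r$.
Composing (\ref{final}) with a local section of $Z\to\Gr$ therefore shows that
every order of $f*g$ is bidifferential. Complex conjugation of (\ref{final})
gives $\overline{f*g}=\bar g*\bar f$. The other properties of a star product
were shown in Corollary~\ref{assoc}.
\end{proof}

\end{document}
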